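# Bar instability of rotating stellar discs in the flat Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

## § 0. Introduction

We prove that a class of differentially rotating stellar discs is linearly unstable under two-armed (bar-like) perturbations. The discs are steady states of the Vlasov–Poisson system for stars confined to a plane, with or without a rigid halo.

The bar instability was found in the simulations of F. Hohl [HO] and of J. Ostriker and P. Peebles [OP]. It occurs in discs that satisfy A. Toomre's criterion [T] for axisymmetric stability. A. Kalnajs [K2] computed the modes explicitly for a special family of discs with a harmonic potential. For differentially rotating discs the growing modes are known from numerical computation; see [K3], [JH], [P] and the recent paper [PS].

The mathematical literature contains existence and stability theorems for flat steady states ([R], [FR]) and instability theorems for spherical systems under radial perturbations ([GL], [WGLZ]). We know of no earlier proof of a non-axisymmetric instability for a differentially rotating collisionless disc.

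To describe the result, let $E$ and $L$ be the energy and the angular momentum of a star. Take an isotropic disc $F(E)$ and reverse the motion of a fraction $\alpha$ of its retrograde stars, following D. Lynden-Bell [LB1]. This gives
$$f_0=F(E)(1+\alpha\,\mathrm{sgn}\,L),\qquad 0\le\alpha\le1. \tag{0.1}$$
The density and the potential do not depend on $\alpha$. Under the assumptions of § 1 we show that **the disc (0.1) has no growing two-armed mode for $\alpha=0$, and has infinitely many for every $\alpha\in(0,1]$.** Any finite number of these modes survive when the jump at $L=0$ is smoothed. The assumptions hold for an explicit self-consistent disc, and also for discs in an arbitrarily dominant halo.

Our result is about linear instability only. The modes we construct rotate and grow slowly, and they are not the fast bars seen in simulations.

Several ideas come from the astrophysical literature. M. Jalali and C. Hunter [JH] noted that a jump at $L=0$ gives the response a pole at zero frequency. The description of slow modes through precessing orbits is due to [LB2] and [P], and the exchange of angular momentum at resonances to [LK]. Unstable eigenvalues accumulating at zero occur in the radial orbit instability [PP]. We follow roots along a deformation and examine their real limits separately, as was done for Rayleigh's equation in [V]. The main difficulty is to exclude the real limits when $\alpha$ is not small.

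## § 1. The linearized problem and the main theorems

The system is
$$\partial_tf+v\cdot\nabla_xf-\nabla(U_h+U_f)\cdot\nabla_vf=0,\qquad U_f=-\frac1{|x|}*\int f\,dv,\qquad x,v\in\mathbb R^2,$$
where $U_h$ is a fixed radial potential. Let $r,\theta$ be polar coordinates, and let $U(r)$ be the total potential of the steady state, with $U(0)=0$. Put
$$E=\tfrac12|v|^2+U,\qquad L=x_1v_2-x_2v_1,\qquad E_0=U(1).$$
We consider
$$f_0=F_\pm(E)\quad\text{for }\pm L>0,\ r\le1,\ E\le E_0,\qquad f_0=0\ \text{ elsewhere}. \tag{1.1}$$

Let $\Sigma=\int f_0\,dv$, $U_d=U_{f_0}$, $\Omega^2=U'/r$ and $\kappa^2=U''+3U'/r$. The apsidal angle $\Theta$ of an orbit is the angle swept between a pericentre and the next apocentre. For a circular orbit $\Theta=\pi\Omega/\kappa$.

**Class $\mathcal C$.** The disc (1.1) belongs to $\mathcal C$ if the following conditions hold.

(i) $U(r)=u(r^2)$, where $u\in C^\infty[0,1]$, $u'>0$, $u''<0$.

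(ii) Circular orbits with $E\le E_0$ have $\kappa^2>0$. All orbits with $E\le E_0$, $L\ne0$ have $\Theta<\pi$.

(iii) $F_\pm\in C^1[0,E_0]\cap C^\infty(0,E_0)$, $F_\pm(E_0)=0$ and $F_+\ge F_-$. Also $F_+'<0$ and $F_-'\le0$ on $(0,E_0)$.

(iv) $U_d'\le U'$ on $(0,1)$.

Condition (iv) says that the halo $U_h=U-U_d$ does not repel. Equality corresponds to a disc without a halo. Examples are given in § 9.

We write
$$J=F_+-F_-,\qquad N=-F_\pm'(E)\ \ (\pm L>0),\qquad W=\int N\,dv=\pi(F_++F_-)(U),$$
with all three extended by zero outside the disc. The operator $\mathcal T=-i(v\cdot\nabla_x-\nabla U\cdot\nabla_v)$ is self-adjoint for each of the invariant measures $N\,dx\,dv$ and $J\delta(L)\,dx\,dv$.

Let $H$ be the space of potentials $\Phi=\varphi(r)e^{2i\theta}\in\dot H^{1/2}(\mathbb R^2)$. For a perturbation $e^{-i\omega t}h$ with potential $e^{-i\omega t}\Phi$, the linearized Vlasov equation is
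$$(\mathcal T-\omega)h=-N\mathcal T\Phi+2J\delta(L)\Phi.$$
For $\operatorname{Im}\omega>0$ its solution is
$$h=-N\Phi-\omega N(\mathcal T-\omega)^{-1}\Phi+2J\delta(L)(\mathcal T-\omega)^{-1}\Phi. \tag{1.2}$$
The last term describes the displacement of the discontinuity, as in [JH]. The Poisson equation is
$$\frac1{2\pi}|\nabla|\Phi+\int h\,dv=0. \tag{1.3}$$
A *growing two-armed mode* is a solution of (1.2), (1.3) with $\operatorname{Im}\omega>0$ and $0\ne\Phi\in H$.

**Theorem 1.1.** *Let $f_0\in\mathcal C$. If $F_+\equiv F_-$, there is no growing two-armed mode. Otherwise, for every sufficiently small $\varepsilon>0$ there is a growing two-armed mode with*
$$\varepsilon<\operatorname{Re}\omega<2\varepsilon,\qquad 0<\operatorname{Im}\omega\le C\varepsilon^2\log(1/\varepsilon).$$

Let $Z$ be smooth and nondecreasing, with $Z(-s)=1-Z(s)$ and $Z(s)=1$ for $s\ge1$. Then
$$f^\nu=F_-(E)+J(E)Z(L/\nu),\qquad \nu>0,$$
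is a steady state with the same density and potential as $f_0$.

**Theorem 1.2.** *Let $f_0\in\mathcal C$, $F_+\not\equiv F_-$, and $n\ge1$. For all sufficiently small $\nu$, the disc $f^\nu$ has growing two-armed modes with at least $n$ distinct frequencies.*

The proofs are in § 7 and § 8.

**Remark.** For (0.1), neither Toomre's parameter $Q$ nor the axisymmetric dispersion relation depends on $\alpha$. The ratio of ordered kinetic energy to potential energy, used in [OP], is proportional to $\alpha^2$. Thus no positive upper bound on this ratio guarantees linear stability.

Below, $A\lesssim B$ means $A\le CB$ with $C$ depending only on the disc. The letter $c$ denotes small positive constants of the same kind.

## § 2. The space of potentials

Put $y=\log r$ and $w(y)=r^{1/2}\varphi(r)$. The Mellin transform diagonalizes $|\nabla|$ (see [K1], [Y]):
$$\frac1{2\pi}(|\nabla|\Phi,\Phi)=\int\big(\mathfrak m(-i\partial_y)w\big)\bar w\,dy,\qquad \mathfrak m(\xi)=2\left|\frac{\Gamma(7/4+i\xi/2)}{\Gamma(5/4+i\xi/2)}\right|^2. \tag{2.1}$$
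Here $\mathfrak m$ is a positive classical symbol of order one, with principal part $|\xi|$.

**Lemma 2.1.** *The form*
$$\langle\Phi,X\rangle=\frac1{2\pi}(|\nabla|\Phi,X)-\int W\Phi\bar X\,dx$$
*is an inner product on $H$. Its norm $\|\Phi\|$ is equivalent to $\|w\|_{H^{1/2}(\mathbb R)}$.*

*Proof.* The second term is compact relative to the first. It therefore suffices to show that $\lambda\Phi=|x|^{-1}*(W\Phi)$ with $\lambda>0$, $\Phi\ne0$ implies $\lambda<1$.

On the $m$-th angular harmonic, convolution with $|x|^{-1}$ is an operator $V_m$. Its kernel with respect to $r'dr'$ is
$$\frac{2\pi}{\max(r,r')}\sum_{k\ge0}c_kc_{k+m}t^{2k+m},\qquad t=\frac{\min(r,r')}{\max(r,r')},\quad c_k=4^{-k}\binom{2k}k.$$
The $c_k$ decrease, so the kernels satisfy $0<V_2<V_1$.

We have $\Sigma'=-WU'$. Differentiating $U_d=-|x|^{-1}*\Sigma$ in $x_1$ gives $V_1(WU')=U_d'\le U'$. Hence
$$\lambda\int|\varphi|WU'r\,dr\le\int W|\varphi|\,V_2(WU')\,r\,dr<\int|\varphi|WU'r\,dr.$$
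QED.

In particular,
$$\int_0^\infty|\varphi|^2dr+\|w\|_{L^4}^2\lesssim\|\Phi\|^2. \tag{2.2}$$
The map $\iota:H\to L^2(N\,dx\,dv)$, $\iota\Phi=\Phi$, is compact by Rellich's theorem.

## § 3. Orbits

Let $s=r^2$, and let $s_1\le s_2=a^2$ be the turning values of $s$ on an orbit. Using square brackets for divided differences, we have
$$\dot s^2=4P(s),\qquad P(s)=2s(E-u(s))-L^2=(s_2-s)(s-s_1)g(s),$$
$$g(s)=2u[s_1,s_2]+2s\,u[s_1,s,s_2],\qquad L^2=s_1s_2\,g(0).$$

Let $\mathcal O$ be the closure of the set of pairs $(s_1,s_2)$ belonging to orbits with $E\le E_0$. We claim that $g>0$ on $[s_1,s_2]$ for every pair in $\mathcal O$.

By continuity $g\ge0$ there. If $s_1=0$, then $g=2u[s,s_2]>0$. If $s_1>0$, a zero of $g$ is a multiple zero of $P$, that is, a circular orbit with energy at most $E_0$. At this zero $P''=-\kappa^2/2<0$ by (ii). Since $P\ge0$ on $[s_1,s_2]$, this forces $s_1=s_2$, and then $g=\kappa^2/4>0$. The claim follows, and by compactness $g\ge c$.

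Substitute $s=s_1+(s_2-s_1)\sin^2(\chi/2)$ and use $\int_0^\pi d\chi/s=\pi/\sqrt{s_1s_2}$. The radial period and the apsidal angle become
$$T=\int_0^\pi\frac{d\chi}{\sqrt{g(s)}},\qquad \Theta=\frac\pi2+|L|\int_0^\pi\frac{-u[s_1,s,s_2]\,d\chi}{\sqrt{g(s)g(0)}\,\big(\sqrt{g(s)}+\sqrt{g(0)}\big)}. \tag{3.1}$$
By (i), both integrals are smooth positive functions on $\mathcal O$. Define
$$p=\mathrm{sgn}\,L\ \frac{4\Theta-2\pi}T.$$
This is twice the precession rate of the orbit.

We label non-circular orbits by $(a,L)$. For fixed $a$, the variable $L$ runs over the interval
$$L^2<a^3U'(a),\qquad L^2\le2a^2(E_0-U(a)). \tag{3.2}$$
Put $\zeta=1-s_1/s_2$. Evaluating $P'(s_2)$ gives
$$\partial E/\partial a=a\,\zeta\,g(s_2). \tag{3.3}$$

**Lemma 3.1.** *We have $p\asymp L$, and $\partial_Lp\ge c$ for $|L|\le c$. For all integers $j\ne0$ we have $|p+2\pi j/T|\ge c$.*

*Proof.* By (3.1), $p=Lq$ with $q$ smooth and positive on $\mathcal O$. Differentiating $P(s_1)=0$ at fixed $a$ gives $\partial_Ls_1=2L/(s_2g(s_1))$. Hence $L\partial_Ls_1=O(s_1)=O(|L|)$, and $\partial_Lp=q+O(|L|)$. Finally, (ii) and compactness give $|p|T\le2\pi-c$. QED.

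Measure the time $\tau$ and the angle $\theta$ from an apocentre. Then $\varphi(r(\tau))e^{i(2\theta(\tau)-p\tau)}$ is $T$-periodic. On its $j$-th Fourier mode, $\mathcal T$ acts as multiplication by $p+2\pi j/T$. After integration over rotations, the measure $dx\,dv$ becomes $2\pi\,d\tau\,dE\,dL$.

The Fourier coefficient with $j=0$ is
$$k(a,L)\varphi=\frac1T\int_{s_1}^{s_2}\varphi\,\cos(2\theta-p\tau)\,\frac{ds}{\sqrt{P(s)}}. \tag{3.4}$$
On an orbit with $L=0$ the factor $e^{2i\theta}$ is constant, even when the star crosses the centre. The same description then holds with $p=0$ and with the cosine replaced by $1$.

**Lemma 3.2.** *On every non-circular orbit,*
$$\int_0^T|\varphi(r(\tau))|\,d\tau\lesssim a^{-3/4}\zeta^{-1/4}\|r^{1/4}w\|_{L^4(y<\log a)}\lesssim a^{-1/2}\zeta^{-1/4}\|\Phi\|.$$

*Proof.* Put $s=s_2\sigma$, so that $dy=d\sigma/2\sigma$. Apply Hölder's inequality, together with
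$$\int_{1-\zeta}^1\sigma^{-1/6}\big((1-\sigma)(\sigma-1+\zeta)\big)^{-2/3}d\sigma\lesssim\zeta^{-1/3}.$$
QED.

The functional $k(a,L)\varphi$ is continuous in $L>0$. This is clear for smooth $\varphi$, and it extends to all of $H$ by Lemma 3.2.

**Lemma 3.3.** *Let $0<L\le ca^2$ and $\rho=\sqrt{s_1}\asymp L/a$. For fixed $q>2$,*
$$|k(a,L)\varphi-k(a,0)\varphi|^2\le C_q\,\frac L{a^3}\,\big\|e^{-|y-\log\rho|/4}w\big\|_{L^q(y<0)}^2.$$

*Proof.* Here $s_1\le s_2/4$. Let $P_0,T_0$ correspond to the orbit $(a,0)$. For $s\ge2s_1$ we have $P/P_0=1+O(s_1/s)$ and $T/T_0=1+O(s_1)$. Also
$$|\theta|\lesssim L\int_s^{s_2}\frac{ds'}{s'^{3/2}(s_2-s')^{1/2}}\lesssim\frac\rho r,\qquad |p\tau|\lesssim L\lesssim\frac\rho r.$$
Thus the cosine in (3.4) equals $1+O(s_1/s)$ in this range.

For $s<2s_1$ we estimate the two kernels separately. The difference of the two functionals is then at most a constant times
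$$\int_{2s_1}^{s_2}\frac{s_1}s\frac{|\varphi|\,ds}{\sqrt{s(s_2-s)}}+\frac1a\int_0^{2s_1}\frac{|\varphi|\,ds}{\sqrt s}+\frac1a\int_{s_1}^{2s_1}\frac{|\varphi|\,ds}{\sqrt{s-s_1}}.$$
In the variable $y$, this is at most a constant times
$$\frac{\rho^{1/2}}a\int_{y<0}|w|\,e^{-|y-\log\rho|/2}\big(1+|y-\log\rho|^{-1/2}+|y-\log a|^{-1/2}\big)\,dy.$$
The exponent conjugate to $q$ is less than $2$, so Hölder's inequality gives the claim. QED.

## § 4. The dispersion operator near $\omega=0$

Define $R:H\to L^2((0,1),\mu)$ and $K=R^*R$ by
$$(R\Phi)(a)=k(a,0)\varphi,\qquad d\mu=4\pi J(U(a))\,T(a,0)\,U'(a)\,da\lesssim a\,da.$$
Put $G(\omega)=\iota^*(\mathcal T-\omega)^{-1}\iota$.

Pairing (1.3) with elements of $H$, we write (1.2), (1.3) as $D(\omega)\Phi=0$, where
$$D(\omega)=1-\frac K\omega+\omega S(\omega)-\omega G(\omega). \tag{4.1}$$
The term $-K/\omega$ is the contribution of the mode $j=0$ to the last term of (1.2).

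The term $\omega S(\omega)$ collects the modes $j\ne0$. On a radial orbit $\varphi(r(\tau))$ is even in $\tau$, so its Fourier coefficients satisfy $\varphi_{-j}=\varphi_j$. Hence
$$\langle S(\omega)\Phi,\Phi\rangle=8\pi\int JT\sum_{j\ge1}\frac{|\varphi_j|^2}{(2\pi j/T)^2-\omega^2}\,dE.$$
By (2.2),
$$\int J\delta(L)|\Phi|^2dx\,dv\lesssim\int_0^1|\varphi|^2dr\lesssim\|\Phi\|^2.$$
Therefore $S$ is bounded and analytic for $|\omega|<c$, and it is self-adjoint for real $\omega$.

Let $\Pi$ be the spectral measure of $\mathcal T$ in $L^2(N\,dx\,dv)$.

**Lemma 4.1.** *For every interval $I\subset[-c,c]$ we have $\|\Pi(I)\iota\|^2\lesssim|I|$.*

*Proof.* By Lemma 3.1, only $j=0$ contributes. So
$$\|\Pi(I)\iota\Phi\|^2=2\pi\iint_{p\in I}NT\,|k(a,L)\varphi|^2\,\frac{\partial E}{\partial a}\,da\,dL.$$
The integrand is $\lesssim\|\Phi\|^2$ by (3.3) and Lemma 3.2. For each $a$, the set $\{L:p\in I\}$ has length $\lesssim|I|$ by Lemma 3.1. QED.

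## § 5. The spectrum of $K$

In §§ 5–6 we assume $J\not\equiv0$.

**Lemma 5.1.** *Let $0<a_0\le1$, $R_0=\mathbf 1_{a<a_0}R$, and $n\ge1$. There is an orthogonal projection $P_n$ of rank at most $n$, with range in $L^2((0,a_0),\mu)$, such that*
$$\|(1-P_n)R_0\|^2\lesssim a_0n^{-2}.$$
*In particular, $K$ is compact and has $\lesssim\varepsilon^{-1/2}$ eigenvalues larger than $\varepsilon$.*

*Proof.* By (3.4), $k(a,0)\varphi=a^{-1/2}l_a(w)$, where
$$l_a(w)=\int_0^\infty w(\log a-t)\,\frac{2e^{-t/2}}{T\sqrt{g(a^2e^{-2t})}\,\sqrt{1-e^{-2t}}}\,dt.$$
The kernel and its derivative in $\log a$ have Fourier transforms in $t$ that are $O((1+|\xi|)^{-1/2})$, uniformly in $a$. Hence, in the norm dual to $H^{1/2}$,
$$\|l_a\|\lesssim1,\qquad \|l_a-l_{a'}\|^2\lesssim\int\frac{\min\big(1,(1+|\xi|)^2\log^2(a/a')\big)}{(1+|\xi|)^2}\,d\xi\lesssim|\log(a/a')|.$$

For $1\le i\le n$, replace $l_a$ on the interval $a_0(i-1)^2/n^2<a\le a_0i^2/n^2$ by its value at the right endpoint. This gives an operator of rank at most $n$. Its squared Hilbert–Schmidt distance from $R_0$ is
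$$\lesssim\sum_{i\le n}\frac1i\cdot\frac{a_0i}{n^2}=\frac{a_0}n.$$
So the square of the $2n$-th singular value of $R_0$ is $\lesssim a_0n^{-2}$. Take for $P_n$ the projection onto the first $n$ left singular vectors. QED.

**Lemma 5.2.** *For small $\varepsilon>0$ we have $\operatorname{dist}(\varepsilon,\operatorname{spec}K)\lesssim\varepsilon^{3/2}$.*

*Proof.* We construct an approximate eigenvector. Put $\tilde\varphi(U(r))=\varphi(r)/U'(r)$, and let $\mathcal I$ be convolution with $E_+^{-1/2}$ on $(0,E_0)$. Then
$$\langle K\Phi,\Phi\rangle=8\pi\int\frac JT\,|\mathcal I\tilde\varphi|^2\,dE.$$
The symbol of $\mathcal I$ is $\sqrt\pi\,(i\xi)^{-1/2}$. So on $(0,1)$, with respect to $dr$, the form $\langle K\cdot,\cdot\rangle$ is given by a pseudodifferential operator with principal symbol
$$b(r)/|\xi|,\qquad b=8\pi^2J/T.$$
By (2.1), the form $\langle\cdot,\cdot\rangle$ has principal symbol $r|\xi|$.

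Fix $0\ne\chi\in C_0^\infty(0,1)$ supported where $b>0$. Put
$$\sigma'=\sqrt{b/r},\qquad \hbar=\sqrt\varepsilon,\qquad \varphi=\chi e^{i\sigma/\hbar}.$$
We use the standard expansion [TA, Ch. VIII]. A classical pseudodifferential operator of order $m$ with principal symbol $A_0$ sends this function to
$$\hbar^{-m}e^{i\sigma/\hbar}\big(A_0(r,\sigma')\chi+\hbar\chi_\hbar\big)+O(\hbar^\infty),$$
where $\chi_\hbar$ is bounded in $C_0^\infty$.

Apply this to $\mathfrak m(-i\partial_y)$, and successively to $\mathcal I$ and $\mathcal I^*$. The remainders are $O(\hbar^\infty)$ in $L^2(dy)$ for the first operator. For the other two they are $O(\hbar^\infty)$ uniformly on $[0,E_0]$.

Since $r\sigma'=b/\sigma'$, the terms of order $\hbar^{-1}$ cancel. Thus, for $X=X_0(r)e^{2i\theta}\in H$,
$$\langle(1-K/\varepsilon)\Phi,X\rangle=\int e^{i\sigma/\hbar}\tilde\chi_\hbar\bar X_0\,dr+O(\hbar^\infty)\|X\|,$$
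with $\tilde\chi_\hbar$ bounded in $C_0^\infty(0,1)$. The right side is $O(\hbar^{1/2})\|X\|$, whereas $\|\Phi\|\asymp\hbar^{-1/2}$. Hence $\|(1-K/\varepsilon)\Phi\|\lesssim\hbar\|\Phi\|$. QED.

From now on $\varepsilon$ is small, and
$$\Lambda=\log(1/\varepsilon),\qquad a_0=\varepsilon^{1/3},\qquad Y=[-5\Lambda,0].$$
The next proposition selects a group of eigenvalues whose eigenvectors do not concentrate at the centre of the disc.

**Proposition 5.3.** *There is an interval $[\omega_1,\omega_2]\subset(\varepsilon,2\varepsilon)$ with the following properties.*

(a) *It contains an eigenvalue of $K$, and $\operatorname{dist}(\omega_i,\operatorname{spec}K)\gtrsim\varepsilon^{19/10}$ for $i=1,2$.*

(b) *If $\omega\in[\omega_1,\omega_2]$, $\|\Phi\|=1$ and $\|(1-K/\omega)\Phi\|\lesssim\varepsilon\Lambda$, then*
$$\|R_0\Phi\|^2\lesssim\varepsilon^{1.03},\qquad \|w\|_{L^2(Y)}^2\lesssim\varepsilon^{2/5}\Lambda^2.$$

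*Proof.* Let $M=\lfloor\varepsilon^{-2/5}\rfloor$ and $n=\lceil\varepsilon^{-0.35}\rceil$. Let $w^\flat$ be the part of $w$ with frequencies $|\xi|\le M$. Let $e_j$ be orthonormal eigenvectors of $K$ with eigenvalues $\beta_j\in[\varepsilon,2\varepsilon]$, and let $w_j$ be the corresponding functions of $y$.

The vectors $\beta_j^{-1/2}Re_j$ are orthonormal, so
$$\sum_j\|P_nRe_j\|^2\le2\varepsilon n.$$
Computing a Hilbert–Schmidt norm by means of Lemma 2.1, we also get
$$\sum_j\|w_j^\flat\|_{L^2(Y)}^2\lesssim|Y|\int_{|\xi|\le M}\frac{d\xi}{1+|\xi|}\lesssim\Lambda^2.$$

Divide $[\varepsilon,2\varepsilon]$ into $M$ equal intervals. By the pigeonhole principle, there is a union $I^*$ of three consecutive intervals such that the two sums restricted to $\beta_j\in I^*$ are $\lesssim\varepsilon n/M$ and $\lesssim\Lambda^2/M$. Let $I$ be the middle one of the three.

We have $|I|\asymp\varepsilon^{7/5}$. By Lemma 5.2, the middle third of $I$ contains an eigenvalue. By Lemma 5.1, each outer third contains a point at distance $\gtrsim\varepsilon^{7/5+1/2}$ from the spectrum. Take these points as $\omega_1,\omega_2$. This proves (a).

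For (b), write $\Phi=\Phi^*+\Phi^\perp$, where $\Phi^*$ is the spectral projection of $\Phi$ corresponding to $I^*$. For $\beta\ge0$ outside $I^*$ we have $|1-\beta/\omega|\gtrsim(1+\beta/\varepsilon)/M$. Therefore
$$\|\Phi^\perp\|^2+\varepsilon^{-1}\|R\Phi^\perp\|^2\lesssim(M\varepsilon\Lambda)^2\le\varepsilon.$$
By Lemma 5.1 and the choice of $I^*$,
$$\|R_0\Phi\|^2\lesssim\frac{\varepsilon n}M+\frac{a_0}{n^2}+\varepsilon^2\lesssim\varepsilon^{1.03}.$$
Since $\|w-w^\flat\|_{L^2}^2\lesssim1/M$, we likewise obtain
$$\|w\|_{L^2(Y)}^2\lesssim\frac{\Lambda^2}M+\frac1M+\varepsilon\lesssim\varepsilon^{2/5}\Lambda^2.$$
QED.

## § 6. Deformation of the spectrum

For $0\le t\le1$ and $0\le\eta\le\varepsilon^2$, consider
$$D_{t,\eta}(\omega)=1-i\eta-\frac K\omega+t\omega S(\omega)-t\omega G(\omega+i\eta)$$
on the rectangle
$$\mathcal R=\{\omega_1\le\operatorname{Re}\omega\le\omega_2,\ \ 0\le\operatorname{Im}\omega\le\varepsilon\}.$$

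**Lemma 6.1.** *Suppose $\omega\in\mathcal R$, $\operatorname{Im}\omega+\eta>0$, $\|\Phi\|=1$ and $D_{t,\eta}(\omega)\Phi=0$. Put $\psi=(\mathcal T-\omega-i\eta)^{-1}\iota\Phi$. Then $\operatorname{Im}\omega>0$, and*
$$t\|\psi\|\lesssim\varepsilon^{-1},\qquad \|(1-K/\omega)\Phi\|\lesssim\varepsilon\Lambda. \tag{6.1}$$
*In particular, $\operatorname{dist}(\omega,\operatorname{spec}K)\lesssim\varepsilon^2\Lambda$.*

*Proof.* Let $\gamma=\operatorname{Im}\omega$ and $B=\langle K\Phi,\Phi\rangle$. The imaginary part of $\omega^{-1}\langle D_{t,\eta}\Phi,\Phi\rangle=0$ reads
$$t(\gamma+\eta)\|\psi\|^2=-\frac{\gamma+\eta\operatorname{Re}\omega}{|\omega|^2}+\frac{2\gamma B\operatorname{Re}\omega}{|\omega|^4}+t\operatorname{Im}\langle S(\omega)\Phi,\Phi\rangle.$$
The last term is $O(\gamma)$. If $\gamma=0$, the right side is negative, which is impossible. Hence $\gamma>0$, and
$$t\|\psi\|^2\lesssim1+B\varepsilon^{-3}.$$

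The equation itself gives
$$B/\varepsilon\lesssim1+\varepsilon t\|\psi\|\lesssim1+(B/\varepsilon)^{1/2}.$$
So $B\lesssim\varepsilon$, and the first bound in (6.1) follows.

For the second bound we estimate $t\|\iota^*\psi\|$. Split the spectrum of $\mathcal T$ according to the distance $d$ from $\operatorname{Re}\omega$, and use Lemma 4.1.

The part $d\le\varepsilon^2$ contributes $\lesssim\varepsilon\cdot t\|\psi\|\lesssim1$. A dyadic part $2^{j-1}\varepsilon^2<d\le2^j\varepsilon^2\le c$, with spectral projection $\Pi_j$, contributes at most
$$\frac{\|\Pi_j\iota\|^2}{2^{j-1}\varepsilon^2}\lesssim1.$$
There are $O(\Lambda)$ such parts, and the rest of the spectrum contributes $O(1)$. Thus $t\|\iota^*\psi\|\lesssim\Lambda$. Substituting in $D_{t,\eta}\Phi=0$ proves (6.1). QED.

**Proposition 6.2.** *There exist $\omega\in\mathcal R$, a unit vector $\Phi\in H$, and $\psi$ in the domain of $\mathcal T$, such that*
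$$(\mathcal T-\omega)\psi=\iota\Phi,\qquad \big(1-K/\omega+\omega S(\omega)\big)\Phi=\omega\,\iota^*\psi,\qquad \|(1-K/\omega)\Phi\|\lesssim\varepsilon\Lambda. \tag{6.2}$$

*Proof.* Let $\eta>0$. The operator $D_{t,\eta}(\omega)$ is analytic near $\mathcal R$ and is the sum of an invertible operator and a compact one. By Lemma 6.1 and Proposition 5.3(a), it is invertible on $\partial\mathcal R$ for all $t$.

The operator form of Rouché's theorem [GS] states that, for a norm-continuous family of analytic Fredholm functions invertible on a contour, the total multiplicity of the roots inside the contour is constant.

For $t=0$ the roots are $\beta/(1-i\eta)$, where $\beta$ is an eigenvalue of $K$. At least one of them lies inside $\mathcal R$. Hence $D_{1,\eta}$ has a root $\omega_\eta\in\mathcal R$, with a unit null vector $\Phi_\eta$.

By (6.1), the corresponding $\psi_\eta$ are bounded as $\eta\to0$. Moreover,
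$$\Phi_\eta=\big(1-i\eta+\omega_\eta S(\omega_\eta)\big)^{-1}\big(K\Phi_\eta/\omega_\eta+\omega_\eta\iota^*\psi_\eta\big),$$
and $K$ and $\iota^*$ are compact. So along a subsequence $\omega_\eta$ converges, $\Phi_\eta$ converges strongly, and $\psi_\eta$ converges weakly. Since $\mathcal T$ is closed, the limit satisfies (6.2). QED.

## § 7. Proof of Theorem 1.1

If $J\equiv0$, then $D(\omega)=1-\omega G(\omega)$. For $\operatorname{Im}\omega>0$ and $\Phi\ne0$,
$$\operatorname{Im}\frac{\langle D(\omega)\Phi,\Phi\rangle}\omega=-\operatorname{Im}\omega\left(\frac{\|\Phi\|^2}{|\omega|^2}+\|(\mathcal T-\omega)^{-1}\iota\Phi\|^2\right)<0.$$
So there is no growing mode.

Let $J\not\equiv0$, and take $\omega,\Phi,\psi$ from Proposition 6.2. If $\operatorname{Im}\omega>0$, then $D(\omega)\Phi=0$. The last inequality in (6.2) gives $\operatorname{Im}\omega\lesssim\varepsilon^2\Lambda$, and the theorem follows.

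Assume, to the contrary, that $\omega$ is real. By (6.2),
$$\|R\Phi\|^2=\langle K\Phi,\Phi\rangle=\omega\big(1+O(\varepsilon\Lambda)\big)\ge\varepsilon/2. \tag{7.1}$$
We show that in fact $\|R\Phi\|^2=o(\varepsilon)$.

Let $a_0\le a\le1-\varepsilon$. The right sides in (3.2) are then much larger than $\varepsilon^2$. By Lemma 3.1, there is a point $L(a)\asymp\varepsilon$ in the interior of the interval (3.2) at which $p=\omega$. Also $L(a)\le ca^2$.

The Fourier coefficient of $\psi$ with $j=0$ equals $k(a,L)\varphi/(p-\omega)$. It is square integrable with the weight $NT\,\partial E/\partial a$, which is continuous and positive near $L(a)$ by (iii). The numerator is continuous in $L$, and the denominator is $O(|L-L(a)|)$. Therefore
$$k(a,L(a))\varphi=0\qquad\text{for almost every }a\in[a_0,1-\varepsilon]. \tag{7.2}$$

Take $q=200/99$. Interpolating between the $L^2(Y)$ bound of Proposition 5.3(b) and the $L^4$ bound (2.2), we obtain
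$$\|w\|_{L^q(Y)}^2\lesssim(\varepsilon^{2/5}\Lambda^2)^{49/50}\lesssim\varepsilon^{0.39}.$$
In Lemma 3.3 we now have $\rho\gtrsim\varepsilon$, so its exponential weight is $O(\varepsilon)$ for $y<-5\Lambda$. That lemma and (7.2) give $|k(a,0)\varphi|^2\lesssim a^{-3}\varepsilon^{1.39}$. Hence
$$\int_{a_0}^{1-\varepsilon}|R\Phi|^2d\mu\lesssim\frac{\varepsilon^{1.39}}{a_0}\le\varepsilon^{1.05}.$$

The interval $(0,a_0)$ contributes $O(\varepsilon^{1.03})$ by Proposition 5.3(b). On $(1-\varepsilon,1)$ we have $J\lesssim\varepsilon$ and $|R\Phi|\lesssim1$, so this interval contributes $O(\varepsilon^2)$.

Thus $\|R\Phi\|^2\lesssim\varepsilon^{1.03}$, which contradicts (7.1) for small $\varepsilon$. QED.

## § 8. Proof of Theorem 1.2

Let $\omega$ range over a compact subset of the upper half-plane. Define an operator $B_\ell(\omega)$ on $H$ by
$$\langle B_\ell(\omega)\Phi,X\rangle=2\int J\,\delta(L-\ell)\,\big((\mathcal T-\omega)^{-1}\Phi\big)\bar X\,dx\,dv.$$
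Let $G^\nu$ be defined like $G$, with $N$ replaced by $-\partial_Ef^\nu$. This replacement does not change $W$. The dispersion operators of $f_0$ and $f^\nu$ are
$$D=1-\omega G+B_0,\qquad D^\nu=1-\omega G^\nu+\int\nu^{-1}Z'(\ell/\nu)B_\ell\,d\ell.$$

The two weights are bounded and differ only where $|L|<\nu$. Since $H\subset L^4(\mathbb R^2)$, it follows that $G^\nu\to G$ in norm.

Next, integration along an orbit gives
$$|(\mathcal T-\omega)^{-1}\Phi|\le C\int_0^T|\varphi(r(\tau))|\,d\tau.$$
By Lemma 3.2 and (3.3), uniformly in $\ell$,
$$|\langle B_\ell\Phi,X\rangle|\le C\,[\Phi]\,[X],\qquad\text{where }[\Phi]=\|r^{1/4}w\|_{L^4(y<0)}.$$
This seminorm is compact on $H$, so $B_0$ is compact. For smooth $\Phi,X$ with compact support away from the origin, $\langle B_\ell\Phi,X\rangle\to\langle B_0\Phi,X\rangle$ as $\ell\to0$, by dominated convergence. Together with the uniform compact bound, this gives $B_\ell\to B_0$ in norm. Hence $D^\nu\to D$ in norm, locally uniformly in $\omega$.

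The operator $D(\omega)-1$ is compact and analytic in the upper half-plane. By Lemma 6.1, $D$ is invertible on the top side of $\mathcal R$. So the roots of $D$ are isolated. Surround $n$ of them by disjoint small circles and apply [GS]. QED.

## § 9. Construction of discs in the class $\mathcal C$

We first give a criterion for (ii). Put $m(r)=r^2U'(r)$, so that $\kappa^2=\Omega^2+m'/r^2$. On a circular orbit, $m'>0$ implies $\kappa>\Omega$ and $\Theta<\pi$.

Now take an orbit with turning radii $0<r_1<a$, and put $z=1/r$. Suppose that $U(1/z)$ lies strictly below its chord on $(1/a,1/r_1)$. Then
$$\dot r^2>L^2(1/r_1-z)(z-1/a),$$
and so $\Theta=\int|L|\,dz/|\dot r|<\pi$. Since $\frac d{dz}U(1/z)=-m$, the chord condition holds whenever $m$ is strictly increasing on $(r_1,a)$.

Thus $m'>0$ implies (ii). For example, $U=\frac12\log(1+r^2)$ satisfies (i) and (ii). Any $F_\pm$ as in (iii), multiplied by a small constant, then satisfy (iv), because $\Sigma\in C^{1,1}$ and hence $U_d'=O(r)$. These are discs in a dominant halo.

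The next example has no halo. Its density belongs to the family of [HU], [GR].

**Theorem 9.1.** *Let $\Omega^2(s)=1-\frac32s+\frac58s^2$, and define*
$$u(s)=\frac s2-\frac{3s^2}8+\frac{5s^3}{48},\qquad F(u(s))=\frac8{3\pi^3}\,\frac{(1-s)^{3/2}}{\Omega^2(s)}.$$
*For every $\alpha\in[0,1]$, the disc (0.1) belongs to $\mathcal C$ and needs no halo. It has a growing two-armed mode if and only if $\alpha>0$, and in that case it has infinitely many.*

*Proof.* We have $2u'=\Omega^2>0$ and $u''<0$ on $[0,1]$, and $E_0=11/48$. This gives (i). Condition (iii) follows from
$$\frac d{ds}\frac{(1-s)^{3/2}}{\Omega^2}=-\frac{s(8-5s)(1-s)^{1/2}}{16\,\Omega^4}.$$

The density is
$$\Sigma=2\pi\int_U^{E_0}F\,dE=\frac{16}{15\pi^2}(1-r^2)^{5/2}.$$
Integrating along the chords through a point of the disc, we find
$$U_d(r)=-\frac1{3\pi}\int_0^\pi(1-r^2\sin^2\theta)^3d\theta=u(r^2)-\frac13.$$
So (iv) holds with equality.

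It remains to check (ii). We have
$$\frac{dm}{ds}=\frac{s^{1/2}(24-60s+35s^2)}{16}.$$
So $m$ increases up to a point $s_*\in(5/8,1)$ and then decreases. Also $m\ge1/8$ on $[5/8,1]$. The criterion above covers all orbits with $a^2<5/8$.

Let $a^2\ge5/8$, $L\ne0$ and $E\le E_0$. The slope of the chord is $-\sigma$, where
$$\sigma=\frac{|L|}2\Big(\frac{|L|}{r_1}+\frac{|L|}a\Big).$$
We have $E_0-u(5/8)<0.04$, and $s(E_0-u(s))$ decreases for $s\ge1/2$ by concavity of $u$. Therefore
$$L^2<0.05,\qquad \frac{L^2}{a^2}<0.08,\qquad \frac{L^2}{r_1^2}\le\frac{11}{24}.$$
These bounds give $\sigma<0.11<m(a)$.

A circular orbit would have $\sigma=m(a)$, so the orbit is not circular. Since $m$ has a single maximum and $m(a)>\sigma$, the function $\sigma-m(1/z)$ changes sign exactly once on $(1/a,1/r_1)$, from negative to positive. It is the derivative of the difference between $U(1/z)$ and its chord. Hence $U(1/z)$ lies strictly below the chord, and $\Theta<\pi$.

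The last assertion follows from Theorem 1.1. QED.
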